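# Exact Thresholds of Generalized Synchronization in Ginzburg–Landau Equations Coupled at Discrete Points

Claude

*Autonomous unpublished manuscript*

**Abstract**—Generalized synchronization of complex Ginzburg–Landau equations coupled at points with spacing $h$ is proved for all values of the control parameters, under conditions independent of the system length. For a response with nonlinear dispersion $|\alpha|<\sqrt3$ and linear dispersion $\beta$, the threshold of synchronization by every drive solution is found exactly when $h<\pi$ and $h^2|\beta|/(1+\beta^2)$ is small. As $h\to\pi$, this threshold grows like $4(1-\beta^2)/(\pi-h)$ if $|\beta|<1$ and stays bounded if $|\beta|>1$. For any $\alpha$ and strong dispersion, a sharp criterion is obtained in terms of the mean power $P$ of an individual, possibly chaotic, signal. In that regime one coupling point synchronizes a ring of any given length if $P\ge1/2$.

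The synchronization of chaotic oscillations is a basic problem of nonlinear dynamics, with applications to control and data transmission. When the interacting systems differ, their states cannot be expected to coincide. The response may nevertheless forget its initial state and become a function of the drive. This regime is called generalized synchronization (GS) [1–3].

In Ginzburg–Landau equations, GS was found numerically for homogeneous coupling [4]. Popov, Koronovskii, and Hramov [5] then observed it for coupling at discrete points. They found that the threshold rises rapidly with the spacing, and related it to the dynamics of a modified response system without a signal. Other numerical studies of local coupling include [6–8]. The closest rigorous results are those of Azouani and Titi [9] and of Kalantarova and Özsarı [10]. They give sufficient conditions, derived from energy estimates, for feedback at sufficiently dense nodes to stabilize the real and complex equations. They do not determine the threshold or treat a drive with different parameters.

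This paper proves that local coupling produces GS and calculates the threshold. It also shows when synchronization survives at arbitrarily large spacings.

We consider the model of [5] on a ring of length $L=Nh$, with nodes $x_j=jh$:

$$u_t=u-(1-i\alpha_d)|u|^2u+(1+i\beta_d)u_{xx},\tag{1}$$

$$v_t=v-(1-i\alpha)|v|^2v+(1+i\beta)v_{xx}+\varepsilon\sum_{j=0}^{N-1}\delta(x-x_j)(u-v).\tag{2}$$

Equation (2) is understood in the usual weak sense, with $v\in C_tL^2\cap L^2_tH^1$ on finite time intervals. Put

$$a=1+i\beta,\qquad b=\sqrt{1+\alpha^2},\qquad \kappa=\max(b-2,0),\qquad I_j=[x_j,x_{j+1}].$$

The norm $\|\cdot\|$ is that of $L^2$, and $\langle\cdot,\cdot\rangle$ is linear in its first argument.

Equation (1) has an absorbing ball in the uniformly local space $H^1$ on the line [11]. By parabolic smoothing, every drive solution therefore satisfies, after a transient,

$$|u|\le U,\qquad \big|(\alpha-\alpha_d)|u|^2u+(\beta-\beta_d)u_{xx}\big|\le G.\tag{3}$$

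The positive constants $U,G$ do not depend on $L$ or on the solution, and $U$ depends only on $\alpha_d,\beta_d$. The derivative $u_t$ is also bounded.

We diagnose GS by an auxiliary system [2, 3], that is, a second solution $v_a$ of (2). We say that *GS occurs for a given drive* if every response solution, started at any time, is Lyapunov stable in $L^2$ and attracts all the others. The *threshold* $\varepsilon_{GS}$ is the infimum of those $\varepsilon_0$ for which GS occurs for every drive solution and every $\varepsilon>\varepsilon_0$.

The difference $w=v-v_a$ obeys

$$w_t=(1-A)w-f,\qquad A=-a\partial_x^2+\varepsilon\sum_j\delta(x-x_j),$$

where $f=(1-i\alpha)(|v|^2v-|v_a|^2v_a)$. We shall establish GS by proving exponential decay of $w$ after a transient whose length is uniform on bounded sets of initial data. Stability then follows from continuous dependence on the data.

Two classical facts will be used. First, integrating the derivative of the cubic term along the segment from $v_a$ to $v$ gives (cf. [12])

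$$f=(1-i\alpha)D(2+\zeta)w,\qquad |\zeta|\le1,\qquad 0\le D\le\tfrac12(|v|^2+|v_a|^2).\tag{4}$$

In particular, $\operatorname{Re}(f\bar w)\ge-\kappa D|w|^2$. Second, if $k\in(0,\pi/h)$ is defined by $\varepsilon=2k\tan(kh/2)$, then

$$B(w):=\operatorname{Re}\langle Aw,w\rangle=\|w_x\|^2+\varepsilon\sum_j|w(x_j)|^2\ge k^2\|w\|^2.\tag{5}$$

Indeed, integration by parts gives $B(w)-k^2\|w\|^2=\|\phi\,(w/\phi)_x\|^2$, where $\phi=\cos k(x-x_j-h/2)$ on $I_j$.

Our first result covers all control parameters, including the values $\alpha=\beta=4$ used in [5].

**Theorem 1.** *Let $Q=1+(b+b^2/4)U^2$. If $\kappa=0$, put $K=1$. Otherwise let $K>\sqrt Q$ be the unique root of*

$$(K^2-Q)^4=150\,\kappa|a|G^2K^2 .$$

*If $h<\pi/K$, then $\varepsilon_{GS}\le 2K\tan(Kh/2)$ for every $N$.*

*Proof.* Let $\varepsilon>2K\tan(Kh/2)$, so that $k>K$. If $\kappa=0$, then (4) and (5) give $\frac12\frac d{dt}\|w\|^2\le(1-k^2)\|w\|^2$, as required.

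Let $\kappa>0$, and put $d=k^2-Q$ and $y=v-u$. Expanding the cubic term gives

$$\operatorname{Re}\big[(1-i\alpha)(|v|^2v-|u|^2u)\bar y\big]\ge|y|^2\big[|y|^2-\sqrt{9+\alpha^2}\,|u||y|+(2-b)|u|^2\big]\ge(1-Q)|y|^2.$$

Extend the fields periodically to the line. Put $\rho=e^{-\nu|x-x_*|}$, $\nu=d/(5|a|k)$, and $Y=\rho y$. Testing the equation for $y$ with $\rho^2y$ and using (3) and (5) on the line, we obtain

$$\begin{aligned}\tfrac12\tfrac d{dt}\|Y\|^2&\le(Q+\nu^2)\|Y\|^2-B(Y)+2|\beta|\nu\|Y\|B(Y)^{1/2}+G\nu^{-1/2}\|Y\|\\&\le-\tfrac d2\|Y\|^2+G\nu^{-1/2}\|Y\|.\end{aligned}$$

Here we used $|\beta|\nu\le k$ and $2|\beta|\nu k+\nu^2\le d/2$. Hence $\limsup_{t\to\infty}\|Y\|^2\le20|a|kG^2/d^3$, uniformly in $x_*$. On the interval $J$ of length $1/k$ centered at $x_*$ we have $\rho^2\ge e^{-1/5}$. Eventually, therefore,

$$\int_J|y|^2\le25|a|kG^2/d^3 .$$

Multiply this by $\sup_J|w|^2\le k\int_J|w|^2+2\int_J|w||w_x|$ and integrate over $x_*$. By (5),

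$$\int_0^L|y|^2|w|^2\le75|a|G^2d^{-3}B(w).$$

The same bound holds for $y_a=v_a-u$. Since $D\le2U^2+|y|^2+|y_a|^2$ and $1+2\kappa U^2\le Q$,

$$\tfrac12\tfrac d{dt}\|w\|^2\le Q\|w\|^2-(1-150\kappa|a|G^2d^{-3})B(w).$$

The condition $k>K$ means that $150\kappa|a|G^2d^{-3}<d/k^2$. Thus (5) gives exponential decay. ∎

We now turn to the exact dependence of the threshold on the spacing. The range $|\alpha|<\sqrt3$ considered next contains chaotic media, such as the one with $\alpha=\beta=1.5$ [5].

**Theorem 2.** *Let $|\alpha|<\sqrt3$. The following statements hold uniformly in $N$.*

*(a) If $h<\pi$, then $\varepsilon_{GS}\le2\tan(h/2)$, with equality for $\beta=0$. If $h>\pi$ and $N$ is even, or if $h>2\pi$, no $\varepsilon$ gives GS for all drive solutions.*

*(b) For each $h_1<\pi$ there is $\delta_0=\delta_0(h_1,\alpha,U)>0$ with the following property. If*

$$h\le h_1,\qquad \frac{h^2|\beta|}{1+\beta^2}\le\delta_0,\tag{6}$$

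*then $\varepsilon_{GS}$ is the unique solution $\varepsilon\in(0,2\tan(h/2)]$ of*

$$4z\tan z=\frac{\varepsilon h}{1+i\beta},\qquad \operatorname{Re}\big[(1+i\beta)z^2\big]=\frac{h^2}4,\tag{7}$$

*where $z^2$ is the branch vanishing at $\varepsilon=0$. In particular, for small $h^2/|a|$,*

$$\varepsilon_{GS}=h+\frac{h^3}{12(1+\beta^2)}+O\!\left(\frac{h^5}{1+\beta^2}\right).\tag{8}$$

*(c) For every fixed $\beta$,*

$$\lim_{h\uparrow\pi}(\pi-h)\,\varepsilon_{GS}=4\max(1-\beta^2,0).$$

*If $|\beta|>1$, then $\varepsilon_{GS}$ is bounded on $0<h<\pi$.*

Condition (6) covers small spacings at every dispersion. It also covers every spacing below $\pi$ when the dispersion is sufficiently weak or sufficiently strong. The leading term of (8) agrees with the numerical observation that, for dense nodes, only the coupling per unit length matters [8].

When $\beta\ne0$, the operator $A$ is not normal, and $\|w\|$ need not decrease just above the threshold. We therefore modify the norm, as in the method of hypocoercivity [13]. The following lemma controls the cubic term in the new norm, for differences of any size. Put

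$$\sigma=\cos\big(\arctan|\alpha|+\pi/6\big)>0 .$$

**Lemma 1.** *Let $|\alpha|<\sqrt3$ and $h\le\pi$. Let $S$ be bounded and self-adjoint in $L^2$, and bounded in $H^1$. Write $Sw=mw+r$, where $|m(x)-1|\le\sigma/2$. After a transient, $E=\frac12\langle Sw,w\rangle$ satisfies*

$$\dot E\le-\operatorname{Re}\langle(A-1)w,Sw\rangle+C|a|\big(1+\sqrt{\varepsilon/h}\big)\sum_j\sup_{I_j}|r|^2,\tag{9}$$

*with $C=C(\alpha,U)$.*

*Proof.* Since $|\arg(2+\zeta)|\le\pi/6$, formula (4) gives $\operatorname{Re}(f\bar w)\ge\sigma|f||w|$ and $|f|\le3bD|w|$. Therefore

$$\operatorname{Re}(f\,\overline{Sw})\ge|f|\big(\tfrac\sigma2|w|-|r|\big)\ge-\tfrac{3b}{2\sigma}D|r|^2 .$$

It remains to bound $\int_{I_j}|v|^2$ for any response $v$. Test (2) on the line with $\rho v$, where $\rho=e^{-|x-x_j|/|a|}$. We have $|a\rho'|=\rho$, $\int\rho=2|a|$, and $\sum_i\rho(x_i)\le6|a|/h$. By the Young and Cauchy–Schwarz inequalities, $Y=(2|a|)^{-1}\int\rho|v|^2$ satisfies

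$$\dot Y\le\tfrac52Y-2Y^2+\frac{3\varepsilon U^2}{2h}.$$

One time unit after (3) takes effect, this gives $\int_{I_j}|v|^2\le C|a|(1+\sqrt{\varepsilon/h})$. ∎

*Proof of Theorem 2.* All lower bounds use the drive $u=0$. The energy estimate then gives $\int_0^1\|v\|_\infty^2dt\le C\|v(0)\|^2$, so

$$v(1)=e^{1-A}v(0)+O(\|v(0)\|^3).$$

A fixed point of such a map is unstable if its linear part has spectral radius greater than one [14, Theorem 5.1.5]. Thus GS fails whenever $A$ has an eigenvalue with real part less than one.

If $4z\tan z=\varepsilon h/a$, the $h$-periodic extension of $\cos[z(2x/h-1)]$ is an eigenfunction of $A$ with eigenvalue

$$\lambda=4az^2/h^2.\tag{10}$$

*(a)* The upper bound is Theorem 1. For $\beta=0$ and $\varepsilon<2\tan(h/2)$, formula (10) gives an eigenvalue below one.

The function $\sin(n\pi x/h)$ is $L$-periodic when $nN$ is even, and it vanishes at all nodes. It is then an eigenfunction with eigenvalue $a(n\pi/h)^2$, whatever $\varepsilon$ is. Taking $n=1$ or $n=2$ proves the last assertion.

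*(b)* By (a), it suffices to consider $\varepsilon\le2\tan(h/2)$. The positive constants $c,C$ in this part depend only on $h_1,\alpha,U$. Put $g=\varepsilon h/a$, $\delta=|\operatorname{Im}g|$, and $g_1=2h_1\tan(h_1/2)$. Then

$$\varepsilon\le Ch,\qquad0\le\operatorname{Re}g\le|a||g|=\varepsilon h\le g_1,\qquad\delta\le C\delta_0.\tag{11}$$

We use the unitary Bloch transform

$$w_\theta(\xi)=(h/N)^{1/2}\sum_je^{-ij\theta}w(x_j+h\xi),\qquad0\le\xi\le1,$$

where $\theta\in(2\pi/N)\mathbb Z\cap(-\pi,\pi]$. It turns $A$ into the direct sum of the operators $ah^{-2}H(\theta,g)$. Here $H(\theta,g)$ has the form $\|y'\|^2+g|y(0)|^2$ on functions with $y(1)=e^{i\theta}y(0)$.

*The lowest band.* Fix $\theta_1\in(h_1,\pi)$. Let $|\theta|\le\theta_1$, and first let $g\in[0,g_1]$ be real. The trial function $\sin\pi\xi$ shows that the lowest eigenvalue $\Lambda(\theta,g)$ is at most $\pi^2$. Comparison with $g=0$ shows that the next one is at least $(2\pi-\theta_1)^2>\pi^2$.

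After the substitution $y=e^{i\theta\xi}\tilde y$, the forms have a common domain and are polynomial in $(\theta,g)$. By analytic perturbation theory [15, Chap. VII, §4], $\Lambda$ and its rank-one spectral projection $\Pi(\theta,g):L^2\to H^1(0,1)$ extend analytically to a neighborhood of $[-\theta_1,\theta_1]\times[0,g_1]$. For small $\delta_0$ this covers all $g$ in (11).

The eigenvalue is even in $\theta$ and satisfies the Kronig–Penney relation

$$\cos\theta=\cos\sqrt\Lambda+g\,\frac{\sin\sqrt\Lambda}{2\sqrt\Lambda}.$$

For real $g\in[0,g_1]$, the right side is decreasing and uniformly Lipschitz in $\Lambda\in[0,\pi^2]$. Hence the analytic function

$$J(\theta,g)=\theta^{-2}[\Lambda(\theta,g)-\Lambda(0,g)]$$

is at least $c$ for real $g$. First-order perturbation theory gives $\Lambda=\theta^2+g+O(g^2)$, so $|\partial_gJ|\le C|g|$. By (11),

$$\operatorname{Re}[aJ(\theta,g)]\ge J(\theta,\operatorname{Re}g)-C|a||g|\delta\ge c/2$$

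for small $\delta_0$. With $\ell(\varepsilon)=h^{-2}\operatorname{Re}[a\Lambda(0,g)]$, we have shown that

$$h^{-2}\operatorname{Re}[a\Lambda(\theta,g)]\ge\ell(\varepsilon)+ch^{-2}\theta^2.\tag{12}$$

At $\theta=0$ we have $\Lambda=4z^2$ and $4z\tan z=g$, so $\partial_g\Lambda(0,g)\ge c$ on $[0,g_1]$. Consequently $\ell'=h^{-1}\operatorname{Re}\partial_g\Lambda(0,g)>0$ for small $\delta_0$. Also $\ell(0)=0$, and $\ell(2\tan(h/2))\ge1$ by (5). Thus (7) has a unique solution, and GS fails below it. It remains to prove GS when $\ell>1$.

*The modified norm.* Put $\Pi=0$ for $|\theta|>\theta_1$, and define

$$S_\theta=\Pi^*\Pi+(1-\Pi)^*(1-\Pi),\qquad p_\theta=\Pi w_\theta,\qquad y_\theta=w_\theta-p_\theta .$$

Then $2E=\sum_\theta(\|p_\theta\|^2+\|y_\theta\|^2)$, which is equivalent to $\|w\|^2$. We claim that

$$\|y_\theta'\|^2+\varepsilon h|y_\theta(0)|^2\ge\theta_1^2\|y_\theta\|^2.\tag{13}$$

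For $|\theta|>\theta_1$ this follows from the boundary condition. For $|\theta|\le\theta_1$, the projection $\Pi(\theta,\operatorname{Re}g)$ is orthogonal and differs from $\Pi(\theta,g)$ by $O(\delta)$. Hence $\|\Pi(\theta,\operatorname{Re}g)y_\theta\|\le C\delta\|y_\theta\|$. Since $\varepsilon h\ge\operatorname{Re}g$, the left side of (13) is at least $\pi^2(1-C\delta^2)\|y_\theta\|^2$, which proves the claim.

The projection $\Pi$ commutes with $H$, and $h\le h_1<\theta_1$. Thus (12) and (13) give

$$\operatorname{Re}\langle(A-1)w,Sw\rangle\ge(\ell-1)\sum_\theta\|p_\theta\|^2+ch^{-2}\mathcal D,\tag{14}$$

where $\mathcal D=\sum_\theta(\theta^2\|p_\theta\|^2+\|y_\theta\|_{H^1}^2)$.

*The cubic term.* Let $\varphi(\xi)=\cos[z(2\xi-1)]$ be the eigenfunction at $\theta=0$. It is bounded away from zero for small $\delta_0$. Choose $m=(S_0\varphi)/\varphi$, repeated on every cell.

For $|\theta|\le\theta_1$, the operator $S_\theta-m$ on $H^1(0,1)$ depends smoothly on $\theta$, $\operatorname{Re}g$, and $\operatorname{Im}g$. For real $g$ we have $S_\theta=1$ and $m=1$. Hence $m-1$ and $S_\theta-m$ are $O(\delta)$, and this remains true for $|\theta|>\theta_1$, where $S_\theta=1$. The operator $(S_\theta-m)\Pi$ vanishes both for real $g$ and, by the choice of $m$, at $\theta=0$. It is therefore $O(\delta|\theta|)$.

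For $r=(S-m)w$, the Sobolev inequality and Parseval's identity now give

$$\sum_j\sup_{I_j}|r|^2\le Ch^{-1}\sum_\theta\|r_\theta\|_{H^1}^2\le Ch^{-1}\delta^2\mathcal D .$$

Since $|a|\delta\le g_1$, the last term of (9) is at most $C\delta h^{-2}\mathcal D$. For small $\delta_0$, independent of $\ell-1$, it is absorbed by half of the last term of (14). Thus $E$ decays exponentially whenever $\ell>1$.

Finally, $\Lambda(0,g)=g-g^2/12+O(g^3)$ gives

$$\ell=\frac\varepsilon h-\frac{\varepsilon^2}{12|a|^2}+O\!\left(\frac{h^4}{|a|^2}\right),$$

and (8) follows.

*(c)* Let $3\le h<\pi$ and let $\varepsilon$ be large. Constants now depend only on $\alpha,\beta,U$. The equation $4z\tan z=g$ has a root $z=\pi/2-2\pi/g+O(g^{-2})$. By (10),

$$\operatorname{Re}\lambda=\frac{\pi^2}{h^2}\left(1-\frac{8(1-\beta^2)}{\varepsilon h}\right)+O(\varepsilon^{-2}).$$

This is less than one if $\varepsilon=M/(\pi-h)$ with $0<M<4(1-\beta^2)$ and $h$ is close to $\pi$. The lower bound follows.

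For the upper bound we may assume $N\ge3$, by periodic extension. Put $q=\pi/h$ and $\eta=q\sqrt{2/h}$. Let $e_j=\sqrt{2/h}\,\sin q(x-x_j)$ on $I_j$, and $e_j=0$ elsewhere. Define

$$p_j=\langle w,e_j\rangle,\qquad y=w-\sum_jp_je_j,\qquad W_j=w(x_j),\qquad s_j=\eta(p_j+p_{j-1}).$$

We write $|p|,|W|,|s|$ for the Euclidean norms of these vectors. Integration by parts gives

$$\|w_x\|^2=q^2|p|^2+\|y_x\|^2-2\operatorname{Re}\sum_jW_j\bar s_j .$$

Let $y^0$ be $y$ minus its piecewise linear interpolant at the nodes. Then $\|y_x\|\ge\|y^0_x\|$, $\|y-y^0\|\le C|W|$, and $\sum_j|\langle y^0,e_j\rangle|^2\le C|W|^2$. The second Dirichlet eigenvalue of a cell is $4q^2>4$, so $\|y_x\|^2\ge3\|y\|^2-C|W|^2$. It follows that

$$\|w\|^2-B(w)\le-(q^2-1)|p|^2-\tfrac12\|y\|_{H^1}^2-(\varepsilon-C)|W|^2+2\operatorname{Re}\sum_jW_j\bar s_j.\tag{15}$$

Let $\chi_j$ be the hat function at $x_j$ minus its projections on $e_{j-1}$ and $e_j$. Put $d_j=\langle w,\chi_j\rangle=\langle y,\chi_j\rangle$. Along the linear flow $w_t=(1-A)w$,

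$$\begin{aligned}\dot d_j&=as_j-\varepsilon W_j+d_j-a\langle y_x,\chi_j'\rangle,\\ \dot s_j&=(1-aq^2)s_j+a\eta^2(W_{j-1}+2W_j+W_{j+1}).\end{aligned}$$

Choose

$$E=\tfrac12\|w\|^2+\varepsilon^{-1}\operatorname{Re}\Big(2i\beta\sum_jd_j\bar s_j\Big).$$

For large $\varepsilon$ this is equivalent to $\|w\|^2$. Along the linear flow, the derivative of the added term is at most

$$-\frac{2\beta^2}\varepsilon|s|^2-\operatorname{Re}\Big(2i\beta\sum_jW_j\bar s_j\Big)+\frac C\varepsilon\|y\|_{H^1}(|s|+|W|).$$

Add this to (15). The terms containing $W_j\bar s_j$ sum to at most $2|a||W||s|$, and

$$2|a||W||s|-(\varepsilon-C)|W|^2\le\frac{1+\beta^2}{\varepsilon-C}|s|^2 .$$

For the cubic term, apply Lemma 1 with $m=1$ and

$$r=\frac{2i\beta}\varepsilon\sum_j\big[\eta d_j(e_j+e_{j-1})-s_j\chi_j\big].$$

The last term of (9) is at most $C\varepsilon^{-3/2}(|s|^2+\|y\|^2)$. By Young's inequality, the full nonlinear flow therefore satisfies

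$$\dot E\le-(q^2-1)|p|^2-\tfrac18\|y\|_{H^1}^2+\left(\frac{1-\beta^2}\varepsilon+\frac C{\varepsilon^{3/2}}\right)|s|^2 .$$

Since $|s|^2\le(8q^2/h)|p|^2$, GS occurs for all large $\varepsilon$ such that

$$\frac8h\left(\frac{1-\beta^2}\varepsilon+\frac C{\varepsilon^{3/2}}\right)<1-\frac{h^2}{\pi^2}.$$

If $|\beta|>1$, this holds for all $\varepsilon$ above a constant independent of $h$. If $|\beta|\le1$ and $M>4(1-\beta^2)$, it holds for all $\varepsilon\ge M/(\pi-h)$ once $h$ is close to $\pi$. ∎

Equation (2) with $u=0$ is the modified system of [5]. Under the assumptions of Theorem 2(b), the GS threshold is thus exactly the coupling at which the oscillations of this system are quenched. The formulas of Theorem 2 give the quenching threshold for every $\alpha$: for $u=v_a=0$, the same proof applies with $\sigma=1/b$.

The barrier at $h=\pi$ is caused by modes that vanish at every node. A persistent signal can damp these modes through the cubic term, so an individual drive may synchronize the response at larger spacings. We now determine the necessary power when the dispersion is strong.

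Let $\tilde u(t)=N^{-1}\sum_ju(x_j,t)$ and

$$\omega_T(s)=\frac1T\max_{0\le t\le T}\Big|\int_s^{s+t}\big(|\tilde u(\tau)|^2-P\big)\,d\tau\Big| .$$

We say that the signal has *mean power* $P$ if $\limsup_{t\to\infty}t^{-1}\int_0^t\omega_T(s)\,ds$ tends to zero as the integer $T$ tends to infinity. This holds for almost every trajectory of any ergodic invariant measure of the drive, chaotic or not. To see this, apply Birkhoff's theorem first to $|\tilde u|^2$ and then to $\omega_T$.

**Theorem 3.** *Fix arbitrary $\alpha$, $h$, and $N$. Put $q=\pi/h$ for even $N$ and $q=2\pi/h$ for odd $N$. Suppose that the signals $u(x_j,t)$ are bounded and uniformly Lipschitz in $t$, and that $\tilde u$ has mean power $P$.*

*(a) If $2P>1-q^2$, then for each sufficiently large $\varepsilon$, GS occurs for all sufficiently large $|\beta|$.*

*(b) Suppose that $u(x_{-j},t)=u(x_j,t)$, which is automatic for $N\le2$. If $2P<1-q^2$, then for each sufficiently large $\varepsilon$, GS fails for all sufficiently large $|\beta|$.*

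For even $N$ and $P<1/2$, the barrier therefore moves from $\pi$ to

$$h_c=\frac{\pi}{\sqrt{1-2P}} .$$

For $P\ge1/2$ there is no barrier, even when $N=1$.

*Proof.* Normalize the norm by $\|v\|^2=L^{-1}\int|v|^2$ and put $\mu=\varepsilon/h$. Constants $C$ are independent of $\varepsilon$, $\beta$, and $T$. Constants $C_\varepsilon$ may also depend on $\varepsilon$. The inequality

$$\tfrac12\tfrac d{dt}\|v\|^2+\|v_x\|^2\le\|v\|^2-\|v\|^4+\mu U^2/4$$

gives an absorbing ball independent of $\beta$. In this ball, (4) and $\|w\|_\infty^2\le C\|w\|\|w\|_{H^1}$ imply

$$\tfrac d{dt}\|w\|^2+\|w_x\|^2\le2C_\varepsilon\|w\|^2.\tag{16}$$

*Averaging.* We use resonant averaging, as in [16, 17]. On a time window of length $T$, with $t$ measured from its start, write

$$v=\sum_nc_n(t)e^{iq_nx-i\beta q_n^2t},\qquad q_n=2\pi n/L .$$

A cubic term $c_{n_1}\bar c_{n_2}c_{n_3}$ with $n_1-n_2+n_3=n$ has no oscillating factor exactly when $n_1=n$ or $n_3=n$. The coupling connects indices $n\equiv m \pmod N$, and has no oscillating factor exactly when $m=\pm n$. The signal enters without an oscillating factor only for $n=0$. Keeping these terms gives the system $\dot c=V(t,c)$:

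$$\begin{aligned}\dot c_0&=(1-\mu)c_0+\mu\tilde u-(1-i\alpha)(|c_0|^2+2Y)c_0,\\ \dot c_n&=c_n-(\Gamma c)_n-(1-i\alpha)(2|c_0|^2+2Y-|c_n|^2)c_n,\qquad n\ne0.\end{aligned}\tag{17}$$

Here $Y=\sum_{n\ne0}|c_n|^2$ and

$$(\Gamma c)_n=(q_n^2+\mu)c_n+\mu\,\mathbf 1_{\{2n\in N\mathbb Z\}}c_{-n}.$$

We need the following compactness statement. Take $|\beta|\to\infty$ along a sequence, with arbitrary windows of fixed length $T$ and arbitrary pairs of distinct responses in the absorbing ball. Let $c,c^a$ be their coefficients and put $W=(c-c^a)/\|c(0)-c^a(0)\|$. Along a subsequence, the signals and each coordinate of $c,c^a,W$ converge uniformly. The limits of $c$ and $c^a$ solve (17). The limit of $W$ solves

$$\dot W=\int_0^1V_c\big(t,c^a+\tau(c-c^a)\big)W\,d\tau,\qquad\|W(0)\|\le1,\tag{18}$$

where $V_c$ is the real derivative. Moreover, $W(T)$ converges in norm.

To prove this, note that the energy inequalities bound all three sequences in $L^\infty_tL^2\cap L^2_tH^1$. The derivative of each coordinate is then bounded in $L^2_t$, so the Arzelà–Ascoli theorem applies. The tails $|n|>M$ are $O(M^{-1/2})$ in $L^2_t\ell^1$. A cubic sum is bounded by the $\ell^1$ norm of any one factor times the $\ell^2$ norms of the other two. Thus all sums can be truncated with uniformly small error, and the Riemann–Lebesgue lemma removes the oscillating terms. This gives (17) and (18), whose solutions are continuous in $\ell^2$.

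We may also assume that $W(t)$ converges in norm for almost every $t$. By (16), $\|W(T)\|\le e^{C_\varepsilon(T-t)}\|W(t)\|$ along the sequence. Passing to the limit and letting $t\uparrow T$ turns weak convergence at $T$ into norm convergence.

*The averaged system.* The eigenvectors of $\Gamma$ are the sine and cosine modes. The modes $\sin(jqx)$, $j\ge1$, have eigenvalues $j^2q^2$. All other eigenvalues exceed $\mu$. For large $\mu$, therefore,

$$\tfrac12\dot Y\le(1-q^2-2|c_0|^2-Y)Y,\qquad\tfrac d{dt}|c_0|\le(1-\mu)|c_0|+\mu U.\tag{19}$$

These inequalities eventually give $Y\le2$ and $|c_0|\le2U+1$. Then $\frac d{dt}(c_0-\tilde u)=-\mu(c_0-\tilde u)+O(1)$. Hence there is $T_0=T_0(\varepsilon)$ such that

$$Y\le2,\qquad|c_0-\tilde u|\le C/\mu\qquad(t\ge T_0).$$

For such $t$, Eq. (18) takes the form

$$\dot W=\big[\mathcal L(t)+O\big(\mu^{-1}+Y^{1/2}+Y_a^{1/2}\big)\big]W,\tag{20}$$

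where $Y_a$ refers to $c^a$, and $\mathcal L$ is $V_c$ at the state $c_0=\tilde u$, $Y=0$.

Let $e$ be the normalized mode $\sin qx$. The operator $\mathcal L$ preserves $\mathbb Ce$ and its orthogonal complement. On $\mathbb Ce$ it multiplies by a number with real part

$$\lambda(t)=1-q^2-2|\tilde u(t)|^2 .$$

On the complement, $\operatorname{Re}\langle\mathcal LW,W\rangle\le(\lambda-3q^2)\|W\|^2$ for large $\mu$.

*(a)* Put $\gamma=2P-1+q^2>0$. Call a window starting at $s$ *good* if $\omega_T(s)\le\eta$, where $\eta>0$ is chosen below. Consider a limit of good windows. For large $\mu$, (19) gives

$$Y^{1/2}\le\sqrt2\min\big\{1,e^{4\eta T-\gamma(t-T_0)/2}\big\},\qquad\int_{T_0}^TY^{1/2}dt\le C(1+\eta T).$$

The same bounds hold for $Y_a$. By (16) and (20),

$$\log\|W(T)\|\le C_\varepsilon-\gamma T+C(\eta+\mu^{-1})T .$$

Take $\eta$ small and $\mu$ large, and then take $T$ so large that the right side is at most $-\gamma T/2$. By Markov's inequality, $T$ can also be chosen so that the starting times of the other windows have upper density less than $\gamma/(8C_\varepsilon+2\gamma)$.

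The compactness statement now shows that, for large $|\beta|$, the function $F(t)=\log\|w(t)\|$ satisfies $F(s+T)-F(s)\le-\gamma T/4$ on every good window. On any window this increment is at most $C_\varepsilon T$. (If $w$ vanishes, it remains zero.) Integrate these bounds over $s$ and use

$$F(t+T)\le T^{-1}\int_t^{t+T}F+C_\varepsilon T .$$

We obtain $\|w(t)\|\le C'e^{-\gamma(t-t_0)/8}\|w(t_0)\|$ for solutions in the absorbing ball from time $t_0$, with $C'$ independent of the solutions. This proves GS.

*(b)* By the symmetry of the signal, there is a response $v$ that is even in $x$. Every corresponding limit satisfies $c_{-n}=c_n$, so $\dot Y\le2(1-\mu)Y$. After increasing $T_0$, we have $Y\le\mu^{-2}$ for $t\ge T_0$.

Suppose that $v$ is stable. At a sufficiently late time, start $v_a$ from $v$ plus a small nonzero multiple of $e$, so that $\|v-v_a\|\le1/\mu$ ever after. Apply the compactness statement on unit windows, extended backward by $T_0$ for $v$. In every limit the error in (20) is $O(1/\mu)$. Hence $X=|\langle W,e\rangle|$ and $Z=\|W-\langle W,e\rangle e\|$ satisfy

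$$\dot X\ge\lambda X-\frac C\mu(X+Z),\qquad\dot Z\le(\lambda-3q^2)Z+\frac C\mu(X+Z).$$

For large $\mu$, the cone $Z\le X$ is strictly invariant. Unit vectors in this cone have $X\ge1/\sqrt2$, so their weak limits are nonzero and lie in the cone.

By compactness, for large $|\beta|$ the actual difference $w$ returns to the cone after each unit window. Over each window, the modulus of its component along $e$ is multiplied by at least $\exp(\int\lambda\,dt-C/\mu)$. The time average of $\lambda$ is $1-q^2-2P>0$. For large $\mu$, the difference thus grows without bound, a contradiction. ∎

In summary, sufficiently dense and strong local coupling produces GS for all control parameters, uniformly in the length of the system. For $|\alpha|<\sqrt3$, the threshold is given exactly by (7) in the range (6), and its behavior near $h=\pi$ changes at $|\beta|=1$. At strong dispersion, a signal of mean power $P$ moves this barrier to $\pi/\sqrt{1-2P}$, and removes it if $P\ge1/2$.

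The constant $\delta_0$ and the dispersion required in Theorem 3 have not been evaluated. In particular, the numerical observation of GS at $h=7.36$, $\alpha=\beta=4$ in [5] is not proved here. The obstruction in Theorem 2(a) holds for every $\alpha$, and it shows that GS with equally spaced nodes at that distance must depend on the choice of the drive solution.
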